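\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm, url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Y}{Y_{\bullet}}

\title{Every convex body is a face of a Newton--Okounkov body}
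\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Only countably many convex bodies are Newton--Okounkov bodies of big divisors. We show that their faces are nevertheless subject to no restriction at all. For every $d$ there is a flag on a projective space for which the Newton--Okounkov body of the hyperplane class has \emph{every} compact convex set of dimension at most $d$ as a face, up to affine isomorphism.

As a consequence, every big divisor on a variety of large dimension has a Newton--Okounkov body with all these sets among its sections. We also give an ample divisor on a threefold whose generic infinitesimal Newton--Okounkov body is not a polytope.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a smooth complex projective variety of dimension $n$. An \emph{admissible flag} on $V$ is a chain
\[\Y: V=Y_0\supset Y_1\supset\dots\supset Y_n=\{p\}\]
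of irreducible closed subvarieties, smooth at $p$, with $\dim Y_i=n-i$. Choose local coordinates $f_1,\dots,f_n$ at $p$ in which $Y_i$ is given by $f_1=\dots=f_i=0$. For a nonzero section $s$ of a line bundle, let $\nu(s)\in\bbZ^n$ be the lexicographically smallest exponent in its Taylor expansion. The \emph{Newton--Okounkov body} of a big divisor $D$ is the compact convex set
\[
\Delta_{\Y}(D)=\overline{\left\{\nu(s)/k \;\middle|\; k\ge1,\ 0\ne s\in H^0(V,kD)\right\}}\subset\bbR^n ,
\]
introduced in this generality by Lazarsfeld--Musta\c{t}\u{a} \cite{LM09} and Kaveh--Khovanskii \cite{KK12}.

A basic problem of the theory is to say which shapes these bodies can have. On surfaces the answer is very precise. Küronya--Lozovanu--Maclean \cite{KLM12} proved that the bodies are polygons, and characterized those of real divisors. Roé--Szemberg \cite{RS} determined the possible numbers of vertices for an ample divisor, and found the sharp bound $2\rho+1$ in terms of the Picard number. Moyano-Fernández--Nickel--Roé \cite{MNR} obtained the bound $2\rho+2$ for flags on arbitrary birational models, and Yu \cite{Yu26} has recently shown that every ample divisor attains it.

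Much less is known in higher dimension. A big divisor with finitely generated section ring has a simplex as its body for a suitable flag \cite{AKL14}. There are also non-polyhedral bodies, whose curvature comes from the round nef cone of a surface \cite[Section 6.3]{LM09}, \cite[Section 3]{KLM12}. If incomplete graded linear series are allowed, then every convex body occurs up to homothety, because one can put it by hand into a monomial series \cite[Proposition 1.17]{LM09}. This is impossible for divisors: by \cite[Theorem A]{KLM12} their bodies form a \emph{countable} set. The question of characterizing this set is raised in \cite{KLM12}. One might hope that, at least for ample divisors on simple varieties, its members are assembled from pieces of some restricted kind, as they are on surfaces.

We show that no such restriction exists. Recall that a \emph{face} of a convex set $\Delta$ is a convex subset that contains every segment of $\Delta$ whose midpoint it contains. Our main result is the following.

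\begin{theorem}\label{main}
Let $d\ge1$ and $N\ge 14d+28$. There is an admissible flag $\Y$ on $\bbP^N$ such that every nonempty compact convex subset of $\bbR^d$ is affinely isomorphic to a face of $\Delta_{\Y}(\cO_{\bbP^N}(1))$.

More precisely, there is an affine map $\bbR^N\to\bbR^d$ under which each nonempty compact convex subset of the standard simplex is the bijective image of a face.
\end{theorem}

The flag depends only on $d$. For $d=2$, a single body of a single divisor, on a variety of Picard number one, has among its faces all polygons, all convex sets with infinitely many vertices, and all smooth ovals. In particular it is not semialgebraic, nor definable in any o-minimal structure. That a convex body with such a universal family of sections exists at all is a theorem of Grząślewicz \cite{Grz81}. The phenomenon is not special to projective space.

\begin{corollary}\label{everywhere}
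Let $D$ be a big divisor on a smooth projective variety of dimension at least $14d+29$, and let $\pi$ be the blowup of a general point. There is an admissible flag $\Y$ on the blowup such that every nonempty compact convex subset of $\bbR^d$ is affinely isomorphic to the intersection of $\Delta_{\Y}(\pi^*D)$ with an affine subspace.
\end{corollary}

We have not tried to optimize $N$, but its order of growth is the right one. Indeed $N\ge d+2$ is necessary for $d\ge2$, since a convex body in $\bbR^{d+1}$ has only countably many faces of dimension $d$.

The flags in these statements are special. To remove the dependence on the flag, Lazarsfeld and Musta\c{t}\u{a} \cite[Section 5]{LM09} blow up a very general point and take a very general flag of linear subspaces in the exceptional divisor. The resulting \emph{generic infinitesimal body} has been studied by Fulger--Lozovanu \cite{FLa}, and it is a polytope for ample box products on products of curves \cite{FLb,Lu26}. We complement Theorem \ref{main} with what appears to be the first non-polyhedral example, in the lowest possible dimension.

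\begin{theorem}\label{generic}
There is an ample divisor on a smooth rational threefold whose generic infinitesimal Newton--Okounkov body is not a polytope.
\end{theorem}

Theorem \ref{main} is compatible with countability because the convex set to be realized is encoded in the \emph{position} of the face. That position is a tuple of real classes on the pseudo-effective boundary of a fixed Calabi--Yau threefold. Each class has infinitely many base points on a fixed elliptic curve, and we can prescribe, approximately, the ratios between the multiplicities of the different classes at every one of these points. A projective bundle then converts each base point into a linear inequality, and the face is the set of solutions of all these inequalities.

Several ingredients have precedents. Real classes with infinitely many base curves were first produced, by iterating a birational map, by Lesieutre \cite{Les14}. Our threefold is a special member of the family studied by Cantat--Oguiso \cite{CO15}, whose pseudo-effective boundary is explored in \cite{FLT}. Projective bundles over abelian varieties have been a source of round convex sets since the work of Cutkosky \cite{Cut86} and Nakayama \cite{Nak04}. The relation between the last coordinate axis of a body and linear series restricted to a curve goes back to Jow \cite{Jow10}.

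In Section \ref{sec:families} we reduce the problem to one about families of divisors that need not be ample. Section \ref{sec:curve} introduces the threefold, and Section \ref{sec:tuning} constructs the boundary classes; Proposition \ref{tuning} is the heart of the argument. Theorem \ref{main} and Corollary \ref{everywhere} are proved in Section \ref{sec:faces}. Section \ref{sec:generic}, which is independent of the others, proves Theorem \ref{generic}.

\section{Families of Newton--Okounkov bodies}\label{sec:families}

Fix $V$ and $\Y$ as in the introduction. The \emph{global cone} $\Delta_{\Y}(V)\subset\bbR^n\times N^1(V)_\bbR$ is the closed convex cone generated by the pairs $(\nu(s),[D])$, where $D$ is any divisor and $0\ne s\in H^0(V,D)$. Its fiber over a big rational class $[D]$ is $\Delta_{\Y}(D)$, which has nonempty interior; see \cite[Theorems A and B]{LM09} and \cite[Section 1]{KLM12}.

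Let $\Pi$ be an $r$-dimensional simplex with rational vertices. Let $b\mapsto D_b$ be an affine map from $\Pi$ to the $\bbR$-divisors on $V$ that takes rational points to $\bbQ$-divisors, and assume that some $D_b$ is big. We consider the closed convex set
\begin{equation}\label{eq:family}
\cC=\{(b,t)\in\Pi\times\bbR^n \mid (t,[D_b])\in\Delta_{\Y}(V)\}.
\end{equation}

\begin{lemma}\label{valuative}
The points $(b,\nu(s)/k)$, with $b\in\Pi$ rational, $k$ sufficiently divisible and $0\ne s\in H^0(V,kD_b)$, are dense in $\cC$.
\end{lemma}
\begin{proof}
The interior of the global cone projects onto the big cone, so for some $(b,t)\in\cC$ the pair $(t,[D_b])$ is interior. By convexity such points are dense in $\cC$, and hence so are those among them with $b$ rational. For the latter, $D_b$ is big and $t\in\Delta_{\Y}(D_b)$.
\end{proof}

The next two propositions realize $\cC$ as a face. We shall use repeatedly that a face of a face is a face.

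\begin{proposition}\label{to-ample}
The set $\cC$ is affinely isomorphic to a face of a Newton--Okounkov body of an ample divisor on a smooth projective variety of dimension $n+r+1$.
\end{proposition}
\begin{proof}
Let $b_0,\dots,b_r$ be the vertices of $\Pi$. After scaling we may assume that the $D_{b_i}$ are integral. Choose a very ample divisor $A$ such that all $D_{b_i}+A$ are ample, and sections $f,g\in H^0(V,A)$ with $f(p)\ne0$ whose divisors have no common component. On
\[W=\bbP\Big(\bigoplus_{i=0}^r\cO_V(D_{b_i}+A)\Big)\times\bbP^1\]
the line bundle $L=\cO(1)\boxtimes\cO(1)$ is ample. Write $e_0,\dots,e_r$ for the fiber coordinates and $u$ for the affine coordinate of $\bbP^1$. Then
\[
H^0(W,kL)=\bigoplus_{a_0+\dots+a_r=k}e^a\,H^0(V,kD_{b}+kA)\otimes\bbC[u]_{\le k},
\qquad b=\frac1k\sum a_ib_i .
\]
Take the flag on $W$ defined, at the point over $p$ where they vanish, by the local coordinates
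\[e_1/e_0,\ \dots,\ e_r/e_0,\ u-g/f,\ f_1,\ \dots,\ f_n.\]
The first $r$ entries of the valuation of a section single out one of its components $e^a\Psi(u)$, and they determine $b$. The divisor $fu-g=0$ on $V\times\bbP^1$ is reduced and irreducible. So if the next entry is $j$, then $j\le k$ and $\Psi=(fu-g)^j\Psi_1$, where $\Psi_1$ has degree at most $k-j$ and coefficients in $H^0(V,kD_b+(k-j)A)$. The last $n$ entries are the valuation of
\[f^{k-j}\Psi_1(g/f)\in H^0(V,kD_b+2(k-j)A).\]
Thus the body of $L$ consists of points $(b,\tau,t)$ with $\tau\le1$ and $(t,[D_b+2(1-\tau)A])\in\Delta_{\Y}(V)$, and its face $\tau=1$ is contained in $\cC$. The sections $e^a(fu-g)^ks$ with $s\in H^0(V,kD_b)$ give the opposite inclusion, by Lemma \ref{valuative}.
\end{proof}

\begin{proposition}\label{to-projective}
Let $\Delta$ be a Newton--Okounkov body of an ample divisor $L$ on a smooth projective variety $W$. For every $N>\dim W$, a multiple of $\Delta$ is a face of a Newton--Okounkov body of $\cO_{\bbP^N}(1)$.
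\end{proposition}
\begin{proof}
By induction it suffices to treat $N=\dim W+1$. Replace $L$ by a large multiple and let $p$ be the point of the flag. The morphism $\pi:W\to\bbP^N$ given by $N+1$ general sections of $L$ is finite, is an immersion at $p$, and satisfies $\pi^{-1}(\pi(p))=\{p\}$. So its image is a hypersurface $W'$, of degree $e$ say, and $W\to W'$ is an isomorphism over a neighborhood of $\pi(p)$. The image of the flag of $W$, preceded by $\bbP^N$, is therefore admissible.

A form of degree $k$ vanishing to order $j$ along $W'$ has valuation $(j,\nu(s))$ for some $s\in H^0(W,(k-je)L)$. Hence the body of $\cO(1)$ lies in the pyramid with base $\{0\}\times\Delta$ and apex $(1/e,0)$. On the other hand, the section ring of $L$ is a finite module over the homogeneous coordinate ring of $W'$, with the same field of fractions. So there is a nonzero homogeneous element $c$ such that $cs^a$ is the pullback of a form for all $s\in H^0(W,kL)$ and all $a,k$. Letting $a\to\infty$ shows that the body contains the base of the pyramid, which is then a face.
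\end{proof}

To bound $\cC$ from above we need to control sections that vanish to a comparatively low order along the curve of the flag. Assume that $Z=Y_{n-1}$ is smooth, and let $\cO_{V,Z}$ be the local ring of $V$ at its generic point. For $0\ne h\in\cO_{V,Z}$, dividing by the largest possible power of $f_i$ and restricting to $Y_i$, successively for $i=1,\dots,n-1$, produces exponents $\nu'(h)\in\bbZ_{\ge0}^{n-1}$ and a \emph{leading coefficient} $\lc(h)\in\bbC(Z)^*$. The map $\lc$ is multiplicative, and $\nu(h)=(\nu'(h),\ord_p\lc(h))$ if $h$ is regular at $p$.

Call a subalgebra of $\cO_{V,Z}$ \emph{adapted} to a point $z\in Z$ if it is finitely generated over $\bbC$ and its elements restrict to functions on $Z$ that are regular at $z$. They need not be regular at $z$ as functions on $V$.

\begin{lemma}\label{leading}
\begin{enumerate}
\item If $\cR$ is adapted to $z$, there is a constant $C$ such that $\ord_z\lc(h)\ge-C|\nu'(h)|$ for all nonzero $h\in\cR$.
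\item Given a closed subset of $V$ not containing $Z$, there is a finite subset of $Z$ that contains the poles of $\lc(h)$ for every nonzero $h$ regular outside that closed subset.
\end{enumerate}
\end{lemma}
\begin{proof}
The rational vector fields $\partial_i=\partial/\partial f_i$ are regular near $p$, so they preserve $\cO_{V,Z}$. If $h=f_1^{t_1}h_1$, then $\partial_1^{t_1}h\equiv t_1!\,h_1$ modulo $f_1$, and $\partial_2,\dots,\partial_{n-1}$ are tangent to $Y_1$. By induction,
\[\lc(h)=\frac1{t!}(\partial^th)|_Z,\qquad t=\nu'(h).\]
This proves (2), since the $\partial_i$ are regular at all but finitely many points of $Z$.

For (1), enlarge $\cR$ to contain the coordinate ring of an affine neighborhood of $z$ in $V$. Then $\cO_{V,Z}$ is a localization of $\cR$, so there is $g\in\cR$ with $g|_Z\ne0$ and $g\,\partial_i\cR\subset\cR$ for all $i$. It follows that $\partial_i(g^{-a}\cR)\subset g^{-a-2}\cR$, and hence $\partial^t\cR\subset g^{-2|t|}\cR$. Take $C=2\ord_z(g|_Z)$.
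\end{proof}

\section{Base points on an invariant curve}\label{sec:curve}

Embed an elliptic curve $Z$ in $\bbP^1\times\bbP^1$ by two line bundles of degree $2$ whose difference is not torsion. Let $F_{00}$ be its equation, of bidegree $(2,2)$, and let $\tau_i$ be the involution of $Z$ that changes only the $i$-th coordinate. Then $\tau_1\tau_2$ is a translation of infinite order. In $(\bbP^1)^4$, with coordinates $(u_i:v_i)$, consider the hypersurface
\[
X:\quad F_{00}\,v_3^2v_4^2+\sum_{\substack{0\le i,j\le2\\ i+j\ge2}}F_{ij}\,u_3^iv_3^{2-i}u_4^jv_4^{2-j}=0,
\]
where the $F_{ij}$ in the sum are general forms of bidegree $(2,2)$ on the first two factors. We identify $Z$ with the curve $X\cap\{u_3=u_4=0\}$. The threefold $X$ is smooth away from $Z$ by Bertini's theorem, and along $Z$ because $F_{00}$ defines a smooth curve. Let $T$ be the divisor of degree $8$ cut on $Z$ by $F_{20}$.

For $i=1,2,3$, write the equation of $X$ as $q_0u_i^2+q_1u_iv_i+q_2v_i^2$. The forms $q_0,q_1,q_2$ have finitely many common zeros in $(\bbP^1)^3$. Indeed, for $i=1,2$ they have none on the line $u_3=u_4=0$, since $Z$ is irreducible, and at any other point their vanishing imposes three independent conditions on the $F_{ij}$. For $i=3$ the forms
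\[q_1=u_4(F_{11}v_4+F_{12}u_4),\qquad q_2=F_{00}v_4^2+F_{02}u_4^2\]
have no common factor, and $q_0$ is a general form of degree $(2,2,2)$.

Exchanging the two roots therefore defines a birational involution $\sigma_i$ of $X$, which is an automorphism of the complement of finitely many curves. In particular it acts on divisors, preserving effectivity. Let $h_1,\dots,h_4$ be the pullbacks to $X$ of the point classes. Then $\sigma_i$ replaces $(u_i:v_i)$ by $(u':v')$, where $u',v'$ are the sections of $2\sum_{j\ne i}h_j-h_i$ determined by
\begin{equation}\label{eq:vieta}
v_iv'=q_0,\qquad u_iv'+v_iu'=-q_1,\qquad u_iu'=q_2 .
\end{equation}
Put $g_i=h_i+h_4$ for $i=1,2,3$. Let $U_\bbZ$ be the lattice with basis $g_1,g_2,g_3$ and let $U=U_\bbZ\otimes\bbR$. We write its elements as $\eta=(a_1,a_2,a_3)$. The pullback $\sigma_i^*$ acts on $U$ as the involution $s_i$ given by
\[a_i\mapsto-a_i,\qquad a_j\mapsto a_j+2a_i\quad(j\ne i).\]
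Note that $\eta\cdot Z=2(a_1+a_2)$. We also set
\[
\tr\eta=a_1+a_2+a_3,\qquad
Q(\eta)=\begin{pmatrix}a_1+a_3&-a_3\\-a_3&a_2+a_3\end{pmatrix},
\]
and call $\tr\eta$ the \emph{trace} of $\eta$. Each $s_i$ preserves $\det Q=a_1a_2+a_1a_3+a_2a_3$ and fixes $g_j$ for $j\ne i$. So it preserves the round cone where $Q\succeq0$, that is, where $Q$ is positive semidefinite. On this cone $a_i+a_j\ge0$ for $i\ne j$, and its slice $\tr=1$ is an ellipse together with its interior. We call the points of the ellipse \emph{boundary classes}; $g_2$ is one of them.

Define linear operators on $U\oplus\Div_\bbR(Z)$ by
\[
S_i(\eta,F)=(s_i\eta,\tau_i^*F)\quad(i=1,2),\qquad S_3(\eta,F)=(s_3\eta,F+a_3T).
\]
They preserve the difference $\deg F-\eta\cdot Z$.

\begin{lemma}\label{cocycle}
Let $E$ be a divisor on $X$ of class $\eta\in U_\bbZ$ whose support does not contain $Z$. Then $\sigma_i^*E$ has the same property, and $([\sigma_i^*E],(\sigma_i^*E)|_Z)=S_i(\eta,E|_Z)$.
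\end{lemma}
\begin{proof}
For $i=1,2$ the map $\sigma_i$ is regular near $Z$ and induces $\tau_i$ on it. For $i=3$, equations \eqref{eq:vieta} restrict on $Z$ to $u'=0$ and $v'=F_{20}$, where we normalize $v_3=v_4=1$. So $\sigma_3$ is regular along $Z\setminus T$ and fixes it pointwise. Now $E$ is the divisor of $\varphi\,v_1^{a_1}v_2^{a_2}v_3^{a_3}v_4^{\tr\eta}$ for some $\varphi\in\cO_{X,Z}^*$. Pulling back replaces $\varphi$ by a function with the same restriction to $Z$, and $v_3$ by $v'$.
\end{proof}

A word $w$ in $S_1,S_2,S_3$ acts by
\[w(\eta',F)=\big(s_w\eta',\ \tau_w^*F+B_w(s_w\eta')\big)\]
for an automorphism $s_w$ of $U$, an automorphism $\tau_w$ of $Z$ and a linear map $B_w:U\to\Div_\bbR(Z)$. The next lemma says that $B_w(\eta)$ is a lower bound for the base divisor of $|\eta|$ on $Z$, and that the bound is sharp for one ray of classes.

Fix very general divisors $G_i\in|h_i|+|h_4|$ for $i=1,2,3$, put $G(\eta)=\sum a_iG_i$, and regard $H^0(X,G(\eta))$ as a space of rational functions. Note that $G_3|_Z=0$. For $z\in Z$ define a linear form on $U$ by
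\[\lambda_{w,z}(\eta)=\mult_z\big(B_w(\eta)-G(\eta)|_Z\big).\]

\begin{lemma}\label{sections}
Let $w$ be a word.
\begin{enumerate}
\item For every $z\in Z$ there are an algebra $\cR\subset\cO_{X,Z}$ adapted to $z$ and a homomorphism $\chi:U_\bbZ\to\cO_{X,Z}^*$ such that, for all $\eta\in U_\bbZ$,
\[H^0(X,G(\eta))\subset\chi(\eta)\cR,\qquad\ord_z\big(\chi(\eta)|_Z\big)=\lambda_{w,z}(\eta).\]
\item If $\eta$ is a nonnegative integer multiple of $s_wg_2$ and $\Theta\subset Z$ is finite, there is $\varphi\in H^0(X,G(\eta))$ with $\varphi|_Z\ne0$ and $\ord_z(\varphi|_Z)=\lambda_{w,z}(\eta)$ for all $z\in\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma$ be the composition of the $\sigma_i$ whose pullback corresponds to $w$. It acts on $\cO_{X,Z}$ and induces $\tau_w$ on $Z$. Write $\eta=s_w\eta'$. Choose functions $\psi(\eta)$, depending multiplicatively on $\eta$, with divisors $\gamma^*G(\eta')-G(\eta)$. Then
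\[H^0(X,G(\eta))=\psi(\eta)\,\gamma^*H^0(X,G(\eta')).\]
Let $X'$ be an affine neighborhood of $\tau_w(z)$ on which each $G_i$ has an equation $e_i$. Take $\cR=\gamma^*\cO(X')$ and $\chi(\eta)=\psi(\eta)\prod\gamma^*e_i^{-a_i'}$, where $\eta'=(a_1',a_2',a_3')$. The inclusion in (1) is then clear, and the order of $\chi(\eta)|_Z$ is given by Lemma \ref{cocycle}.

In (2) the system $|\eta'|$ is free, so it has a member $E$ that avoids $\tau_w(\Theta)$ and does not contain $Z$. By Lemma \ref{cocycle}, a function with divisor $\gamma^*E-G(\eta)$ has the required orders.
\end{proof}

\section{Prescribing multiplicities}\label{sec:tuning}

We keep the notation of Section \ref{sec:curve}, and put
\[T_0=\tfrac18(T+\tau_1^*T),\qquad\mathbf e=(g_2,T_0).\]
Note that $\deg T_0=2=g_2\cdot Z$. Since $\tau_1\tau_2$ is a translation of infinite order, there is $l\ge1$ such that, with $\theta=(\tau_1^*\tau_2^*)^l$, the finite sets
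\[Z_q=\operatorname{Supp}(\theta^qT_0),\qquad q\ge0,\]
are pairwise disjoint. Let $\cZ$ be their union. It is countable, so the very general divisors $G_i$ avoid it. We shall only use words in
\[P=(S_3S_1)^2\qquad\text{and}\qquad R=(S_1S_2)^l .\]
On the divisor part, $P$ adds a divisor supported on $Z_0$, whereas $R$ acts as $\theta$ and moves $Z_q$ to $Z_{q+1}$.

\begin{lemma}\label{parabolic}
There is $c>0$ such that $P^nR\,\mathbf e=cn^2\,\mathbf e+O(n)$ as $n\to\infty$, all divisors involved being supported on $Z_0\cup Z_1$. For large $n$ the class of $P^nR\,\mathbf e$ has $a_1,a_2>0$.
\end{lemma}
\begin{proof}
The number $\kappa=a_1+a_3$ is invariant under $s_1$ and $s_3$, and $S_3S_1$ acts by
\[
a_1\mapsto a_1+2\kappa,\qquad a_2\mapsto a_2+4a_1+2\kappa,\qquad F\mapsto\tau_1^*F+(a_1+\kappa)T.
\]
After $2n$ iterations, $a_1$ has increased by $4\kappa n$ and $a_3$ has decreased by the same amount. The coordinate $a_2$ has increased by $16\kappa n^2+O(n)$, and $F$ has increased by
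\[
\sum_{i=0}^{2n-1}\big(a_1+(2i+1)\kappa\big)(\tau_1^*)^{2n-1-i}T=16\kappa n^2\,T_0+O(n).
\]
Finally, by induction on $l$, the class of $R\,\mathbf e$ is $(-2l,\,2l+1,\,4l^2+2l)$. It has $\kappa=4l^2>0$.
\end{proof}

Fix $m\ge2$. The \emph{ratio vector} of $\beta=(\beta_0,\dots,\beta_{m-1})\in\bbR_{>0}^m$ is
\[\rho(\beta)=\Big(\sqrt{\beta_1/\beta_0},\dots,\sqrt{\beta_{m-1}/\beta_0}\Big).\]

\begin{proposition}\label{tuning}
Let $\Omega_0,\Omega_1,\dots$ be nonempty open subsets of $\bbR_{>0}^{m-1}$ with $(1,\dots,1)\in\Omega_0$. For $j=0,\dots,m-1$ there are a boundary class $\xi_j$ with $a_1,a_2>0$, a function $\beta_j:Z\to\bbR$ that is positive on $\cZ$ and zero elsewhere, and a sequence of words $(w_{j,q})_{q\ge0}$, with the following properties.
\begin{enumerate}
\item The multiples $\xi_{j,q}$ of $s_{w_{j,q}}g_2$ of trace $1$ converge to $\xi_j$.
\item Both $B_{w_{j,q}}(\xi_{j,q})$ and $B_{w_{j,q}}(\xi_j)$ converge coefficientwise to $\beta_j$.
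\item $\sum_{z}\beta_j(z)=\xi_j\cdot Z$.
\item For every $q$ and $z\in Z_q$, the ratio vector of $\beta(z)=(\beta_0(z),\dots,\beta_{m-1}(z))$ lies in $\Omega_q$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work in the Banach space $U\oplus\ell^1(Z)$, which contains $U\oplus\Div_\bbR(Z)$. The words $w_{j,0}$ are empty, and $w_{j,q+1}=w_{j,q}P^{n_{j,q}}R$ for exponents to be chosen. Write
\[(\xi_{j,q},\beta_{j,q})=c_{j,q}\,w_{j,q}(\mathbf e),\]
where $c_{j,q}>0$ makes the trace equal to $1$, and call this $m$-tuple of pairs the $q$-th stage. Whatever the exponents, $\xi_{j,q}$ is a rational boundary class, and
\begin{equation}\label{eq:stage}
\deg\beta_{j,q}=\xi_{j,q}\cdot Z,\qquad
\beta_{j,q}=B_{w_{j,q}}(\xi_{j,q})+c_{j,q}\,\theta^qT_0 .
\end{equation}
The first summand on the right is supported on $Z_0\cup\dots\cup Z_{q-1}$, and the second on $Z_q$. If $w_{j,q}$ is fixed and $n_{j,q}\to\infty$, Lemma \ref{parabolic} gives
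\begin{equation}\label{eq:next}
(\xi_{j,q+1},\beta_{j,q+1})\longrightarrow(\xi_{j,q},\beta_{j,q}),\qquad
c\,n_{j,q}^2\,c_{j,q+1}\longrightarrow c_{j,q}.
\end{equation}
So large exponents hardly disturb the multiplicities already created, while their ratios control the new ones.

Call an $m$-tuple of pairs \emph{$q$-good} if its functions are positive on $Z_0\cup\dots\cup Z_q$, their ratio vectors at the points of $Z_i$ lie in $\Omega_i$ for all $i\le q$, and, in case $q\ge1$, its classes have $a_1,a_2>0$. This is an open condition, and stage $0$ is $0$-good.

Suppose that stage $q$ has been constructed and is $q$-good. Choose $\varepsilon_q>0$, with $\varepsilon_q\le\varepsilon_{q-1}/2$ if $q\ge1$, so small that every tuple within distance $2\varepsilon_q$ of stage $q$ is $q$-good, and that
\begin{equation}\label{eq:small}
\|B_{w_{j,q}}(\eta)\|\le2^{-q}\quad\text{whenever }\|\eta\|\le2\varepsilon_q .
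\end{equation}
Pick $\rho\in\Omega_{q+1}$. Take $n_{0,q}$ large, and for $j\ge1$ let $n_{j,q}$ be the integer part of $n_{0,q}\,\rho_j^{-1}\sqrt{c_{j,q}/c_{0,q}}$. By \eqref{eq:stage}, the ratio vector of stage $q+1$ at any point of $Z_{q+1}$ is that of $(c_{j,q+1})_j$, and by \eqref{eq:next} it tends to $\rho$ as $n_{0,q}\to\infty$. We can therefore arrange that it lies in $\Omega_{q+1}$, that stage $q+1$ is within $\varepsilon_q$ of stage $q$, and that $c_{j,q+1}\le2^{-q}$. For $q=0$ we can also arrange $a_1,a_2>0$, by Lemma \ref{parabolic}. Stage $q+1$ is then $(q+1)$-good.

The stages converge to a tuple $(\xi_j,\beta_j)_j$, which is within $2\varepsilon_q$ of stage $q$ and hence $q$-good for every $q$. This gives (1), (4) and the positivity assertions. Property (3) follows from \eqref{eq:stage}, because the convergence is in $\ell^1$. Property (2) follows from \eqref{eq:stage}, \eqref{eq:small} and $c_{j,q}\to0$.
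\end{proof}

\section{Constructing faces}\label{sec:faces}

From now on $m=d+2$, and
\[\Sigma=\Big\{y\in\bbR^{m-1}_{\ge0}\;\Big|\;\sum y_i=\tfrac12\Big\},\]
a simplex of dimension $d$. For $x=(x_0,\dots,x_{m-1})$ and $y\in\bbR^{m-1}$ put
\[
M_0(x,y)=\begin{pmatrix}x_0&y^{T}\\ y&\operatorname{diag}(x_1,\dots,x_{m-1})\end{pmatrix},\qquad
I_y=\{x\in[0,1]^m\mid M_0(x,y)\succeq0\}.
\]
The following lemma is what turns a ratio vector into a linear inequality.

\begin{lemma}\label{halfspace}
Let $\beta\in\bbR^m_{>0}$ have ratio vector $\rho$ with all $\rho_i>1/2$, and let $y\in\bbR^{m-1}$ satisfy $\sum y_i=1/2$. Then $\langle\beta,x\rangle\ge2\beta_0\langle\rho,y\rangle$ for all $x\in I_y$. Equality holds for some $x\in I_y$ if and only if $y\in\Sigma$ and $\langle\rho,y\rangle\le1$.
\end{lemma}
\begin{proof}
The difference of the two sides is $\beta_0$ times the value of the quadratic form $M_0(x,y)$ at $(1,-\rho)$. It vanishes only if this vector lies in the kernel, that is, if $x_0=\langle\rho,y\rangle$ and $x_i=y_i/\rho_i$ for $i\ge1$. This $x$ belongs to $[0,1]^m$ exactly when $y\in\Sigma$ and $\langle\rho,y\rangle\le1$. In that case $M_0(x,y)$ is the form $\sum_i(y_i/\rho_i)(\rho_i\alpha_0+\alpha_i)^2$ in the variables $\alpha_j$, which is positive semidefinite.
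\end{proof}

We now define a variety $V$, divisors $D_b$ and a flag, all depending only on $d$.

\medskip\noindent\emph{The parameters.}
We let $b=(\xi_0,\dots,\xi_{m-1},y)\in U^m\times\bbR^{m-1}$ vary in the affine space given by $\tr\xi_j=1$ and $\sum y_i=1/2$, which has dimension $r=3m-2$. Let $\Pi$ be a rational $r$-simplex in this space that contains all $b$ with $Q(\xi_j)\succeq0$ and $y\in\Sigma$. For $\eta=(\eta_0,\dots,\eta_{m-1})\in U^m$, let $M(b,\eta)$ be the block diagonal matrix of size $5m$ with blocks
\[
Q(\eta_j),\quad Q(\xi_j-\eta_j)\quad(0\le j<m),\qquad M_0\big((\tr\eta_j)_j,\,y\big).
\]
Put $\cS_b=\{\eta\mid M(b,\eta)\succeq0\}$. We denote the $3m$ coordinates of $\eta$ by $\eta^1,\dots,\eta^{3m}$. On $\cS_b$ we have $Q(\eta_j)\succeq0$ and $\tr\eta_j\le1$, and therefore
\begin{equation}\label{eq:box}
\eta^i\ge-1\ \text{ for all }i,\qquad\sum\eta^i\le m .
\end{equation}
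In particular $\{(b,\eta)\mid b\in\Pi,\ \eta\in\cS_b\}$ is compact. If the $\xi_j$ are boundary classes, then they span extremal rays of the cone $Q\succeq0$, so
\begin{equation}\label{eq:boundary}
\cS_b=\{(x_0\xi_0,\dots,x_{m-1}\xi_{m-1})\mid x\in I_y\}.
\end{equation}

\medskip\noindent\emph{The variety and the divisors.}
Let $J$ be the product of $5m$ copies of an elliptic curve. By the theorem of the cube there is a homomorphism from the integral symmetric matrices of size $5m$ to $\operatorname{Pic}(J)$ that sends $\alpha\alpha^T$ to the pullback of the origin under the homomorphism defined by $\alpha\in\bbZ^{5m}$. Lift it to a homomorphism $M\mapsto H(M)$ to the group of divisors, and fix a point $o\in J$ outside the supports of all the $H(M)$. The Hermitian form of $H(M)$ is a positive multiple of $M$. So $H(M)$ has no nonzero sections unless $M\succeq0$, and it is ample if $M$ is positive definite. If $M\succeq0$, then $M$ is a nonnegative rational combination of matrices $\alpha\alpha^T$, so a multiple of $H(M)$ is free.

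On $X^m\times J$ consider the $\bbR$-divisors
\[
\Lambda(b,\eta)=\sum_j\mathrm{pr}_j^*G(\eta_j)+\mathrm{pr}_J^*H(M(b,\eta))=\Lambda(b,0)+\sum_{i=1}^{3m}\eta^i\Lambda_i ,
\]
where the second equality defines integral divisors $\Lambda_i$. Let
\[\pi:V=\bbP\big(\cO\oplus\cO(\Lambda_1)\oplus\dots\oplus\cO(\Lambda_{3m})\big)\longrightarrow X^m\times J .\]
The variety $V$ has dimension $n=11m$. It carries coordinate divisors $E_0,\dots,E_{3m}$ and fiber coordinates $\omega_i\in\bbC(V)$ with $\dv\omega_i=E_i-E_0+\pi^*\Lambda_i$. We set
\[D_b=\pi^*\Lambda(b,0)+mE_0+E_1+\dots+E_{3m}.\]
If $kb$ and $k\eta$ are integral, then
\begin{equation}\label{eq:shift}
D_b+\tfrac1k\dv\omega^{k\eta}=\pi^*\Lambda(b,\eta)+\Big(m-\sum\eta^i\Big)E_0+\sum(1+\eta^i)E_i .
\end{equation}
By \eqref{eq:box} and the Künneth formula we obtain, as spaces of rational functions,
\begin{equation}\label{eq:decomposition}
H^0(V,kD_b)=\bigoplus_{\substack{\eta\in\cS_b\\ k\eta\text{ integral}}}\omega^{k\eta}\,
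\bigotimes_{j}H^0\big(X,G(k\eta_j)\big)\otimes H^0\big(J,H(kM(b,\eta))\big).
\end{equation}
For $\xi_j=(\frac13,\frac13,\frac13)$, rational $y\in\Sigma$ and $\eta_j=\frac34\xi_j$, the divisor $\Lambda(b,\eta)$ is ample and the other coefficients in \eqref{eq:shift} are positive. Since $E_0$ is $\pi$-ample, this $D_b$ is big.

\medskip\noindent\emph{The flag.}
Embed $Z$ in $X^m\times J$ by $z\mapsto(z,\dots,z,o)$, and lift it to $V$ by setting all $\omega_i=1$. The lift is defined outside the finite set $\Theta_G=Z\cap\bigcup G_i$, and it extends to an embedding $Z\subset V$. This curve meets the supports of the $D_b$ only in points of $\Theta_G$. Choose $p\in Z\setminus(\cZ\cup\Theta_G)$ and any admissible flag on $V$ that ends with $Z\supset\{p\}$. The valuation of a section of $kD_b$ is then that of the corresponding rational function. Let $\cC$ be the convex set \eqref{eq:family}.

\medskip

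Now let $K\subset\Sigma$ be a nonempty compact convex set. The set
\[\Omega_0=\big\{\rho\in(\tfrac12,\infty)^{m-1}\;\big|\;\langle\rho,y\rangle<1\text{ for all }y\in K\big\}\]
is open and contains $(1,\dots,1)$. Let $\Omega_1,\Omega_2,\dots$ be nonempty open sets forming a basis of its topology. Take $\xi=(\xi_j)_j$, $\beta_j$ and $w_{j,q}$ from Proposition \ref{tuning}, and write $\rho(z)$ for the ratio vector of $\beta(z)$. The $\rho(z)$ with $z\in\cZ$ form a dense subset of $\Omega_0$, and consequently
\begin{equation}\label{eq:K}
K=\{y\in\Sigma\mid\langle\rho(z),y\rangle\le1\text{ for all }z\in\cZ\}.
\end{equation}
Indeed, if $y\in\Sigma\setminus K$, some linear form $\alpha$ is negative on $K$ and positive at $y$. For small $\varepsilon>0$ the vector $(2,\dots,2)+\varepsilon\alpha$ lies in $\Omega_0$ and has product greater than $1$ with $y$, and so does some $\rho(z)$.

Define an affine function of $y$ by
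\[\Phi(y)=\sum_j\xi_j\cdot Z-2\sum_{z\in\cZ}\beta_0(z)\langle\rho(z),y\rangle .\]
The series converges absolutely, because $2\beta_0\rho_i\le\beta_0+\beta_i$. The next two propositions compare $\Phi$ with the part of $\cC$ that lies over $\xi$ and on the last coordinate axis.

\begin{proposition}\label{upper}
If $b=(\xi,y)$ and $(b,(0,\dots,0,t_n))\in\cC$, then $t_n\le\Phi(y)$. The inequality is strict if $y\notin K$.
\end{proposition}
\begin{proof}
By Lemma \ref{valuative} there are rational points $b_a\to b$ and nonzero sections $s_a\in H^0(V,k_aD_{b_a})$, with $k_ab_a$ integral, such that
\[\nu'(s_a)/k_a\to0,\qquad\ord_p\lc(s_a)/k_a\to t_n .\]
The sets $\cS_{b_a}$ are nonempty, so by compactness $\cS_b$ and $I_y$ are nonempty too. For $z\in Z$ put
\[\mu(z)=\liminf_{a\to\infty}\ \ord_z\lc(s_a)/k_a .\]

Fix $z$ and $q$, and let $\lambda(\eta)=\sum_j\lambda_{w_{j,q},z}(\eta_j)$. Pull back to $V$, through the $j$-th factor, the algebra $\cR_j$ and the homomorphism $\chi_j$ that Lemma \ref{sections}(1) attaches to $w_{j,q}$. Choose $\varpi\in\cO_{V,Z}^*$ whose restriction to $Z$ has a simple zero at $z$. Let $\cR$ be the algebra generated by
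\begin{itemize}
\item the $\cR_j$, the function $\varpi$ and the $\omega_i^{\pm1}$;
\item the functions $\chi_j(g_i)\varpi^{-\lambda_{w_{j,q},z}(g_i)}$ and their inverses;
\item the coordinate ring of an affine neighborhood of $o$ in $J$ that misses the supports of all the $H(M)$.
\end{itemize}
Then $\cR$ is adapted to $z$, and the summand of \eqref{eq:decomposition} indexed by $\eta$ lies in $\varpi^{k\lambda(\eta)}\cR$. Hence $s_a\in\varpi^e\cR$ for an integer $e\ge k_a\min_{\cS_{b_a}}\lambda$. By Lemma \ref{leading}(1),
\[\ord_z\lc(s_a)\ge k_a\min_{\cS_{b_a}}\lambda-C|\nu'(s_a)|,\]
where $C$ does not depend on $a$. By compactness, $\mu(z)\ge\min_{\cS_b}\lambda$. This holds for every $q$, so \eqref{eq:boundary} and Proposition \ref{tuning}(2) yield
\[
\mu(z)\ge\min_{x\in I_y}\sum_jx_j\big(\beta_j(z)-\mult_zG(\xi_j)|_Z\big).
\]
The divisors $G(\xi_j)|_Z$ are effective, because $\xi_j$ has $a_1,a_2>0$, and they are supported on $\Theta_G$, which is disjoint from $\cZ$. Therefore
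\[
\mu(z)\ge\min_{x\in I_y}\langle\beta(z),x\rangle\ \text{ for }z\in\cZ,\qquad
\sum_{z\in\Theta_G}\mu(z)\ge-\sum_j\xi_j\cdot Z,
\]
and $\mu(z)\ge0$ at all other points.

By Lemma \ref{leading}(2), the poles of the functions $\lc(s_a)$ lie in a finite set independent of $a$. Their divisors have degree zero, so $t_n\le-\sum_{z\in\Theta}\mu(z)$ for every sufficiently large finite set $\Theta\subset Z\setminus\{p\}$. We conclude that
\[t_n\le\sum_j\xi_j\cdot Z-\sum_{z\in\cZ}\ \min_{x\in I_y}\langle\beta(z),x\rangle .\]
Both claims now follow from Lemma \ref{halfspace} and \eqref{eq:K}.
\end{proof}

\begin{proposition}\label{lower}
If $y\in K$ and $b=(\xi,y)$, then $(b,(0,\dots,0,\Phi(y)))\in\cC$.
\end{proposition}
\begin{proof}
For $z\in\cZ$ let $x(z)\in I_y$ give equality in Lemma \ref{halfspace} for $\beta(z)$. By Proposition \ref{tuning}(3),
\begin{equation}\label{eq:Phi}
\Phi(y)=\sum_{z\in\cZ}\sum_j\big(1-x_j(z)\big)\beta_j(z).
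\end{equation}
Fix a nonempty finite set $\Theta\subset\cZ$, a number $\varepsilon>0$ and an index $q$. Let $\mathbf1=(1,\dots,1)$. The matrix $M_0(\mathbf1,y')$ is positive definite for all $y'\in\Sigma$. Moving $x(z)$ slightly towards $\mathbf1$ and then perturbing, we find rational points $y'\in\Sigma$ and $x'(z)\in I_{y'}$, for $z\in\Theta$, within $\varepsilon$ of $y$ and $x(z)$. Put $b'=((\xi_{j,q})_j,y')\in\Pi$.

Let $x$ be $\mathbf1$ or one of the $x'(z)$. Then $\eta=(x_j\xi_{j,q})_j$ is a rational point of $\cS_{b'}$. For sufficiently divisible $k$, multiply $\omega^{k\eta}$ by the functions given by Lemma \ref{sections}(2) and by a section on $J$ that does not vanish at $o$. The product $s_x\in H^0(V,kD_{b'})$ satisfies
\[\ord_z(s_x|_Z)=k\sum_jx_j\mult_zB_{w_{j,q}}(\xi_{j,q})\qquad(z\in\Theta).\]
Put $s=s_{\mathbf1}$, and let $s'$ be a general linear combination of the $s_{x'(z)}$. Counting the zeros in $\Theta$ of the function $\varphi=(s/s')|_Z$, we see that its degree $\delta$ satisfies
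\begin{equation}\label{eq:degree}
\frac\delta k\ge\sum_{z\in\Theta}\sum_j\big(1-x_j'(z)\big)\mult_zB_{w_{j,q}}(\xi_{j,q}).
\end{equation}

We claim that $\cC$ contains a point $(b',(0,\dots,0,t_n'))$ with $\delta/k\le t_n'\le D_{b'}\cdot Z$. If $\varphi$ is constant, $s$ provides one. Otherwise choose $e_1,\dots,e_\delta\in\cO_{V,p}$ whose restrictions form a basis of $\bbC(Z)$ over $\bbC(\varphi)$, and an effective divisor $A$ avoiding $p$ that bounds their poles. The $\delta(a+1)$ sections
\[s^i(s')^{a-i}e_j\in H^0(V,akD_{b'}+A),\qquad 0\le i\le a,\quad1\le j\le\delta,\]
are linearly independent on $Z$. So some combination of them is nonzero on $Z$ and vanishes there at $p$ to an order between $\delta(a+1)-1$ and $(akD_{b'}+A)\cdot Z$. Dividing by $ak$ and letting $a\to\infty$ proves the claim, since the global cone is closed.

Now let $q\to\infty$, then $\varepsilon\to0$, and finally let $\Theta$ exhaust $\cZ$. The right hand side of \eqref{eq:degree} tends to \eqref{eq:Phi}, and $b'\to b$. As $\cC$ is closed, it contains a point $(b,(0,\dots,0,t_n))$ with $t_n\ge\Phi(y)$. Equality holds by Proposition \ref{upper}.
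\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$, $\xi$ and $\Phi$ be as above. For every $(b,t)\in\cC$ the set $\cS_b$ is nonempty, by Lemma \ref{valuative}, \eqref{eq:decomposition} and compactness. So each of the first $m$ components of $b$ lies in the convex set $\{Q\succeq0,\ \tr=1\}$, of which the $\xi_j$ are extreme points. Hence the points of $\cC$ with $b$ of the form $(\xi,y)$ make up a face. Since all $t_i\ge0$ on $\cC$, the equations $t_1=\dots=t_{n-1}=0$ define a face of this face. By Proposition \ref{upper}, the affine function $\Phi(y)-t_n$ is nonnegative there, so its zero set is again a face. By Propositions \ref{upper} and \ref{lower}, this last face is
\[\big\{\big((\xi,y),(0,\dots,0,\Phi(y))\big)\;\big|\;y\in K\big\},\]
and the projection $(b,t)\mapsto y$ maps it bijectively onto $K$.

Neither $\cC$ nor this projection depends on $K$. By Propositions \ref{to-ample} and \ref{to-projective}, $\cC$ is affinely isomorphic to a face of a Newton--Okounkov body of $\cO_{\bbP^N}(1)$ as soon as
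\[N\ge n+r+2=14m=14d+28 .\]
It remains to identify $\Sigma$ with the standard simplex of $\bbR^d$, which contains a homothetic copy of every compact convex set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{everywhere}]
Write $D\sim_\bbQ A+F$ with $A$ ample and $F$ effective, and blow up a point outside $F$. The exceptional divisor is $E\cong\bbP^N$ with $N\ge14d+28$. Take $Y_1=E$, followed by the flag of Theorem \ref{main}, and let $\Delta$ be the body in that theorem. Every valuation vector lies in the cone over $\{1\}\times\Delta$. For small rational $t>0$ the divisor $\pi^*A-tE$ is ample. So for large divisible $k$, every section of $\cO_E(kt)$ lifts to $k(\pi^*A-tE)$, and hence to $k(\pi^*D-tE)$. The slice $t_1=t$ of $\Delta_{\Y}(\pi^*D)$ is therefore $t\Delta$. Each face of this slice is its intersection with an affine subspace.
\end{proof}

\section{General infinitesimal flags}\label{sec:generic}

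In this section we prove Theorem \ref{generic}. Let $C$ be a smooth cubic in a plane $H_\infty\subset\bbP^3$. Choose points $p_1,\dots,p_{10}\in C$ whose classes, together with $\cO_C(1)$, are linearly independent in $\operatorname{Pic}(C)$. Let $S$ be the blowup of $H_\infty$ at these points, with line class $\ell$ and exceptional classes $e_i$. We write $C$ also for the strict transform of the cubic, an anticanonical curve with $C^2=-1$. Put
\[M(\beta,e)=e\,\ell-(\beta+1)(e_1+e_2+e_3)-\beta(e_4+\dots+e_{10}),\]
and for $\beta>0$ let $e(\beta)$ be the least $e$ for which $M(\beta,e)$ is pseudo-effective. This is a convex function. We shall examine it near an irrational nef class of square zero; for the role of such classes in connection with Nagata's conjecture see \cite{CHMR13}.

\begin{lemma}\label{threshold}
The function $e(\beta)$ is not piecewise linear in any neighborhood of $\beta_0=\frac3{10}(\sqrt{21}-1)\in(0,2)$.
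\end{lemma}
\begin{proof}
The class $\xi=M(\beta_0,\sqrt{21})$ satisfies $\xi^2=\xi\cdot C=0$, and it is not proportional to a rational class. By the Hodge index theorem, $\xi$ has positive product with every rational class of nonnegative square and positive degree.

We claim that $\xi\cdot\Gamma>0$ for every irreducible curve $\Gamma\ne C$. We may assume $\Gamma^2<0$. By the choice of the points, $\Gamma$ is not disjoint from $C$, so adjunction gives $\Gamma^2=-1$ and $\Gamma\cdot C=1$. Then $(\Gamma+C)^2=0$ and $\xi\cdot\Gamma=\xi\cdot(\Gamma+C)>0$, as claimed. In particular $\xi$ is nef.

Classes of square zero and positive degree are pseudo-effective, so
\begin{equation}\label{eq:hyperbola}
e(\beta)\le\sqrt{10\beta^2+6\beta+3}.
\end{equation}
Since $\xi$ is nef, the graph of $e(\beta)$ lies above the line $\xi\cdot M(\beta,e)=0$, which is tangent to this hyperbola at $\beta_0$. If $e(\beta)$ were piecewise linear near $\beta_0$, its graph would therefore coincide with the line there. We would obtain pseudo-effective classes $M_+$ and $M_-$, orthogonal to $\xi$ and of negative square, with $M_++M_-=2\xi$. Consider their Zariski decompositions. The positive parts are orthogonal to $\xi$, hence proportional to it. The negative parts are nonzero and orthogonal to $\xi$, hence positive multiples of $C$ by the claim. Thus $M_\pm\cdot C<0$, which contradicts $\xi\cdot C=0$.
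\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Blow up $\bbP^3$ at the points $p_i$, and let $H$ and $E_i$ be the hyperplane and exceptional classes. Put $m_i=3$ for $i\le3$ and $m_i=2$ for $i\ge4$. The divisor
\[L=24H-\sum m_iE_i=H+\sum m_i(H-E_i)\]
is free and positive on every curve, so it is ample. Let $x$ be any point of $\mathbb A^3=\bbP^3\setminus H_\infty$, and take it as the origin. The exceptional plane over $x$ is identified with $H_\infty$. Consider any linear flag in it whose line avoids the $p_i$. We show that the corresponding body $\Delta$ is not a polytope.

The sections of $kL$ are the polynomials $\sum_{j\le24k}F_j$, with $F_j$ homogeneous of degree $j$, such that
\[\mult_{p_i}F_j\ge j-(24-m_i)k\qquad\text{for all $i$ and $j$}.\]
The first entry of the valuation is the least $j$ with $F_j\ne0$, and the second is the order of this $F_j$ along the line. Removing the line from $F_j$ does not change the multiplicities at the $p_i$. Hence every point of $\Delta$ with $22<t_1<24$ satisfies $t_2\le t_1-e(t_1-22)$.

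Conversely, let $t_1\in(22,24)$ be rational. By \eqref{eq:hyperbola} we have $e(t_1-22)<t_1$. For rational $e$ between these two numbers the class $M(t_1-22,e)$ is big. So for divisible $k$ there is a form of degree $ke$ with the multiplicities required in degree $kt_1$. Its product with the $k(t_1-e)$-th power of the equation of the line is a section of $kL$, and it gives a point of $\Delta$ with $t_2\ge t_1-e$.

Over the interval $(22,24)$, the upper boundary of the projection of $\Delta$ to the plane $(t_1,t_2)$ is therefore the graph of $t_1-e(t_1-22)$. By Lemma \ref{threshold} this projection is not a polygon.
\end{proof}

\end{document}
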